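\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Pscr}{\mathcal{P}}

\begin{document}

\title{A constant-factor approximation for disjoint paths\\ in minor-free instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time constant-factor approximation algorithm for the Maximum Vertex-Disjoint Paths Problem on all instances in which the supply graph together with the demand edges excludes a fixed minor. No congestion is allowed. This extends the results of Schlomberg, Thiele and Vygen from the plane and orientable surfaces to every proper minor-closed class.

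The natural LP can have an unbounded integrality gap on such instances, and we determine exactly when this happens: a minor-closed class has bounded gap if and only if it does not contain all projective-planar graphs. In that case a minimum vertex multicut is at most a constant times larger than a maximum set of disjoint paths.

Our method also gives a constant-factor approximation for packing vertex-disjoint odd cycles in every proper minor-closed class.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph and $D\subseteq E(G)$ a set of \emph{demand edges}; the other edges are \emph{supply edges}. A \emph{$D$-cycle} consists of one demand edge and a path of supply edges between its ends. The Maximum Vertex-Disjoint Paths Problem asks for as many pairwise vertex-disjoint $D$-cycles as possible. We write $\nu(G,D)$ for the optimum. If $\Cscr$ denotes the set of all $D$-cycles, the natural relaxation is
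\begin{equation}\label{eq:lp}
\max\left\{\sum_{C\in\Cscr}x_C \;:\; \sum_{C\in\Cscr:\,v\in C}x_C\le 1\ (v\in V(G)),\ x_C\ge 0\ (C\in\Cscr)\right\}.
\end{equation}

Restricting only the supply edges does not make the problem easy. Even if they form a subgraph of a grid, there is no constant-factor approximation unless NP has quasi-polynomial algorithms~\cite{CKN17}. The situation changes if we restrict the whole graph $G$, including the demand edges. For planar $G$, Huang et al.~\cite{HMMSV21} and Garg, Kumar and Seb\H{o}~\cite{GKS22} found constant-factor approximations for edge-disjoint paths. Huang, Mari, Mathieu and Vygen~\cite{HMMV21} extended this to orientable surfaces. Schlomberg, Thiele and Vygen~\cite{STV23} then settled the vertex-disjoint problem, which is more general in this setting, for the plane and for every fixed orientable surface.

All of these results rest on uncrossing cycles in an embedding. We show that it is enough to exclude a minor.

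\begin{theorem}\label{thm:approx}
For every graph $H$ there are a constant $c_H$ and a polynomial-time algorithm that, given an instance $(G,D)$ where $G$ has no $H$-minor, finds at least $\nu(G,D)/c_H$ vertex-disjoint $D$-cycles.
\end{theorem}

This covers, for example, apex graphs, linklessly embeddable graphs and clique-sums of graphs of bounded genus. The theorem cannot be extended to $1$-planar graphs or other classes that contain an efficiently computable subdivision of every graph, as these are as hard as the general problem. Our constants depend on those of the Graph Minor Structure Theorem, and we do not optimize them.

\subsection{The Erd\H{o}s--P\'osa ratio}

The dual of~\eqref{eq:lp} is a relaxation of the vertex multicut problem, which asks for the minimum number $\tau(G,D)$ of vertices that meet all $D$-cycles. The value of~\eqref{eq:lp} lies between $\nu(G,D)$ and $\tau(G,D)$. The well-known grid example of Garg, Vazirani and Yannakakis~\cite{GVY97} has $\nu(G,D)=1$ and arbitrarily large LP value, and it embeds in the projective plane together with its demand edges. So Theorem~\ref{thm:approx} cannot be proved by comparing with the LP. We show that for minor-closed classes the projective plane is the only obstacle.

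\begin{theorem}\label{thm:gap}
For a minor-closed class $\Gscr$ the following are equivalent:
\begin{enumerate}
\item[(a)] There is a constant $c$ with $\tau(G,D)\le c\cdot\nu(G,D)$ for all $G\in\Gscr$ and $D\subseteq E(G)$.
\item[(b)] The integrality gap of~\eqref{eq:lp} is bounded on the instances $(G,D)$ with $G\in\Gscr$.
\item[(c)] Some projective-planar graph does not belong to $\Gscr$.
\end{enumerate}
\end{theorem}

\subsection{New Techniques}

The Graph Minor Structure Theorem decomposes $G$ into parts that are embedded in a surface, except for a few apex vertices and a few vortices. In place of the LP we use the following upper bound for each part. We find a packing $\Pscr$ and prove that $O(|\Pscr|+1)$ vertices meet all \emph{two-sided} $D$-cycles. The remaining $D$-cycles are one-sided, and only boundedly many of them can be disjoint. The idea of hitting only two-sided objects is due to Conforti et al.~\cite{CFHJW20}, who used it for odd cycles on surfaces.

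For the embedded part we pack cycles in the orientable double cover, project them down and uncross them. As in~\cite{HMMV21,STV23}, we then sort the curves by topological type and use Euler's formula to deal with curves that touch.

The main difficulty lies in the vortices, where cycles can cross without meeting and thus cannot be uncrossed. Our key result is the Vortex Lemma~\ref{lem:vortex}. We replace the supply edges of the embedded part by a depth-first search forest. Together with the vortices this gives a graph of bounded treewidth, the \emph{skeleton}, in which a greedy algorithm works for arbitrary demands. The Vortex Lemma states that a multicut for the embedded part and a multicut for the skeleton can be combined at a constant-factor loss. Deleting a few vertices may break the forest into very many pieces, but Euler's formula shows that only few of them matter and that these can be separated by few cuts in the vortices.

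\subsection{Related packing problems}

Vertex-disjoint odd cycles behave similarly to $D$-cycles. Reed~\cite{Ree99} showed that projective-planar walls are the obstruction to their Erd\H{o}s--P\'osa property. Approximate min-max theorems are known for the plane~\cite{FHRV07} and for orientable surfaces~\cite{KN07,CFHJW20}, and the algorithms of~\cite{STV23} apply to odd cycles as well. In Section~\ref{sec:odd} we prove:

\begin{theorem}\label{thm:odd}
For every graph $H$ there is a polynomial-time constant-factor approximation algorithm for packing vertex-disjoint odd cycles in $H$-minor-free graphs.
\end{theorem}

A different extension of the planar case, to so-called pairwise-planar instances, was given by Chekuri, Naves, Poremba and Shepherd~\cite{CNPS25}. For edge-disjoint paths, Chekuri, Naves and Shepherd~\cite{CNS13} treated clique-sums at the price of constant congestion. Our results do not cover edge-disjoint paths, because the reduction to vertex-disjoint paths that works on surfaces need not preserve an excluded minor. We leave that version open.

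\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges, and ``disjoint'' means vertex-disjoint. A \emph{$D$-walk} is a closed walk with exactly one traversal of a demand edge. Every $D$-walk contains a $D$-cycle. Surfaces are closed and connected. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the parameter $h$ below, which is fixed in all statements on running times.

\begin{definition}
A graph $G$ is \emph{$h$-nearly embedded} in a surface $\Sigma$ of Euler genus at most $h$ if it is the edge-disjoint union of a graph $G_0$ embedded in $\Sigma$ and at most $h$ pairwise disjoint graphs $W_j$, the \emph{vortices}, with the following properties.
\begin{itemize}
\item There are disjoint closed discs $\Delta_j\subseteq\Sigma$ such that $\Delta_j$ meets $G_0$ exactly in the vertices of $V(W_j)\cap V(G_0)$. These \emph{society vertices} lie on the boundary of $\Delta_j$, say in the order $v_1,\dots,v_\ell$.
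\item $W_j$ has a path decomposition $(B_{v_1},\dots,B_{v_\ell})$ with $v_i\in B_{v_i}$ and $|B_{v_i}|\le h$.
\end{itemize}
\end{definition}

We draw auxiliary \emph{rim edges} $v_1v_2,\dots,v_{\ell-1}v_\ell$ along the boundary of each disc. The set $R$ of rim edges is not part of $G$, and $G_0+R$ is embedded in $\Sigma$. For a vertex $u$ of a vortex, the society vertices $v$ with $u\in B_v$ form a path $I(u)$ of rim edges. For every vortex edge $uu'$ the paths $I(u)$ and $I(u')$ intersect.

Fix a local orientation of $\Sigma$ at each vertex of $G_0$, using a fixed orientation of $\Delta_j$ at the society vertices of $W_j$. An edge of $G_0$ has \emph{twist} $0$ if the orientations at its ends agree along the edge, and twist $1$ otherwise. Rim edges and vortex edges have twist $0$. The twist of a walk is the sum of the twists of its edges modulo $2$. A closed walk is \emph{two-sided} if its twist is $0$, and \emph{one-sided} otherwise. In $G_0+R$ this is the usual topological notion.

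Let $(T,\beta)$ be a rooted tree decomposition of $G$. For a node $s$ let $\alpha(s)$ be the intersection of $\beta(s)$ with the bag of its parent; for the root let $\alpha(s):=\emptyset$. Let $U(s)$ be the set of vertices that occur only in bags of the subtree rooted at $s$. All neighbours of $U(s)$ outside $U(s)$ lie in $\alpha(s)$. The \emph{torso} at $s$ arises from $G[\beta(s)]$ by turning the intersection with each neighbouring bag into a clique.

\begin{theorem}[Robertson, Seymour~\cite{RS03}]\label{thm:rs}
For every graph $H$ there is an $h$ such that every $H$-minor-free graph has a tree decomposition with the following properties. For each node $s$ we have $|\alpha(s)|\le h$, and there is a set $A_s\subseteq\beta(s)$ of at most $h$ vertices whose deletion from the torso leaves an $h$-nearly embedded graph. If $H$ is not planar, we may require that $H$ embeds in none of the surfaces used.
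\end{theorem}

For fixed $H$, such a decomposition, the sets $A_s$ and the near-embeddings can be computed in polynomial time~\cite{DHK05,GKR13}. We need the last sentence of the theorem only as an existence statement.

The $h$-nearly embedded graphs exclude a fixed complete minor~\cite{JW13}, so their simple minors have bounded average degree~\cite{Mad67}. Contracting subgraphs and greedily choosing a stable set gives:

\begin{lemma}\label{lem:sparse}
Given $m$ disjoint connected subgraphs of an $h$-nearly embedded graph, we can find in polynomial time $\Omega(m)$ of them such that no two are joined by an edge.
\end{lemma}

\begin{lemma}\label{lem:onesided}
An $h$-nearly embedded graph has only $O(1)$ disjoint one-sided cycles. If $\Sigma$ is orientable, it has none.
\end{lemma}
\begin{proof}
For each vortex vertex $u$ choose a vertex $\rho(u)$ of $I(u)$, with $\rho(u)=u$ for society vertices. Given a cycle $C$, replace each vortex edge $uu'$ by a $\rho(u)$-$\rho(u')$-walk in $I(u)\cup I(u')$. This gives a closed walk $C'$ in $G_0+R$ with the same twist as $C$, which proves the second statement.

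Now take $m$ disjoint one-sided cycles. Turning every $B_v$ into a clique keeps the graph $h$-nearly embedded. By Lemma~\ref{lem:sparse} there are $\Omega(m)$ of the cycles such that no two meet the same $B_v$. The walk $C'$ visits a society vertex $v$ only if $C$ meets $B_v$, and it visits any other vertex only if $C$ does. So we obtain $\Omega(m)$ disjoint one-sided closed walks in $\Sigma$. Each contains a one-sided cycle, and $\Sigma$ has at most $h$ disjoint one-sided simple closed curves.
\end{proof}

The next lemma is the standard greedy argument for tree decompositions (cf.~\cite{RS86}).

\begin{lemma}\label{lem:greedy}
Let $(T,\beta)$ be a rooted tree decomposition of $G$ and $\Hscr$ a family of connected subgraphs of $G$. There are nodes $s_1,\dots,s_k$ and disjoint sets $U_i\subseteq U(s_i)$ such that:
\begin{enumerate}
\item[(a)] $G[U_i]$ contains a member of $\Hscr$, but $G[U_i\cap U(r)]$ contains none for any child $r$ of $s_i$.
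\item[(b)] Every member of $\Hscr$ that avoids $\bigcup_i\alpha(s_i)$ lies in some $G[U_i]$.
\end{enumerate}
In particular, $\Hscr$ has $k$ disjoint members and $\bigcup_i\beta(s_i)$ meets all members. The nodes and sets can be computed in polynomial time if we can search any induced subgraph for a member of $\Hscr$ in polynomial time.
\end{lemma}
\begin{proof}
Start with $V':=V(G)$. While $G[V']$ contains a member, let $s_i$ be a lowest node such that $G[V'\cap U(s_i)]$ contains one. Set $U_i:=V'\cap U(s_i)$ and remove $U_i$ from $V'$. Then (a) holds. For a member as in (b), consider the first $U_i$ that it meets. At that time it lies in $V'$. It is connected and avoids $\alpha(s_i)$, so it lies in $U(s_i)$, and thus in $U_i$. If it also avoided $\beta(s_i)$, it would lie in $U(r)$ for a child $r$ of $s_i$, contrary to (a).
\end{proof}

Finally, we use two results on approximating~\eqref{eq:lp} and its dual. The first is a special case of the main theorems of~\cite{STV23}. The second follows from Lee's random separators~\cite{Lee17}, a vertex version of the decomposition of Klein, Plotkin and Rao~\cite{KPR93}.

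\begin{theorem}[\cite{STV23}]\label{thm:stv}
Let $G$ be embedded in a fixed orientable surface, and let $\Cscr$ be the family of all $D$-cycles or of all odd cycles. In polynomial time we can find a set of disjoint cycles in $\Cscr$ whose size is at least a constant fraction of the value of~\eqref{eq:lp}.
\end{theorem}

\begin{theorem}[\cite{Lee17}]\label{thm:lee}
For every $t$ there is a constant $c$ with the following property. If $J$ is $K_t$-minor-free and $y\colon V(J)\to\mathbb{R}_{\ge0}$, then there is a set $X\subseteq V(J)$ with $|X|\le c\sum_v y_v$ such that any two vertices in the same component of $J-X$ are joined in $J$ by a path whose vertices have total weight less than $1$.
\end{theorem}

\begin{lemma}\label{lem:orientable}
Let $G$ be embedded in a fixed orientable surface. In polynomial time we can find a set $\Pscr$ of disjoint $D$-cycles with $\tau(G,D)=O(|\Pscr|)$.
\end{lemma}
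\begin{proof}
We may assume that $G$ is simple: replace each edge by a path of length three, of which only the middle edge can be a demand edge. Take $\Pscr$ from Theorem~\ref{thm:stv}. Apply Theorem~\ref{thm:lee} to the graph of supply edges and an optimum solution $y$ of the dual of~\eqref{eq:lp}. Every $D$-cycle has weight at least $1$, so the resulting set $X$ meets all $D$-cycles.
\end{proof}

\section{Bounding the approximation ratio}\label{sec:ratio}

In this section we state our two main lemmas and derive Theorems~\ref{thm:approx} and~\ref{thm:gap} from them. We first treat a single nearly embedded graph. The Surface Lemma, proved in Section~\ref{sec:surface}, takes care of its embedded part.

\begin{lemma}[Surface Lemma]\label{lem:surface}
Let $G$ be embedded in a surface of Euler genus at most $h$. In polynomial time we can find a set $\Pscr$ of disjoint $D$-cycles such that some set of $O(|\Pscr|)$ vertices meets all two-sided $D$-walks.
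\end{lemma}

\begin{definition}
Let $G$ be $h$-nearly embedded. Let $F$ be a spanning depth-first search forest of the graph $G_0-D$. The \emph{skeleton} $N$ has vertex set $V(G)$ and consists of $F$ and all supply edges of the vortices.
\end{definition}

\begin{lemma}\label{lem:tw}
The skeleton has treewidth $O(1)$.
\end{lemma}
\begin{proof}
We first bound the treewidth of $F+R$. This is trivial if $R=\emptyset$. Otherwise every face of $F+R$ is incident to a rim edge, because a forest does not separate $\Sigma$. Put a new vertex into each face and join it to all vertices incident to that face. All society vertices of $W_j$ are incident to the face that contains the interior of $\Delta_j$. Hence every vertex is at distance at most $3$ from one of at most $h$ new vertices, and each component has diameter $O(1)$. On a fixed surface, treewidth is bounded by a function of the diameter~\cite{Epp00}.

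Take a tree decomposition of $F+R$ of width $O(1)$ and replace each society vertex $v$ in each bag by $B_v$. Since every $I(u)$ is connected in $F+R$, this is a tree decomposition of $N$.
\end{proof}

The following lemma is the core of our analysis. We prove it in Section~\ref{sec:vortex}.

\begin{lemma}[Vortex Lemma]\label{lem:vortex}
Let $G$ be $h$-nearly embedded with skeleton $N$, and let $X\subseteq V(G)$ satisfy:
\begin{enumerate}
\item[(i)] $G_0-X$ contains no two-sided $D$-walk.
\item[(ii)] No demand edge of $G$ has both ends in the same component of $N-X$.
\item[(iii)] $N-X$ contains no one-sided cycle.
\end{enumerate}
Then there is a set $X'\subseteq V(G)$ with $|X'|=O(|X|+1)$ that meets all two-sided $D$-cycles of $G$.
\end{lemma}

\begin{proposition}\label{prop:near}
Let $G$ be $h$-nearly embedded. In polynomial time we can find a set $\Pscr$ of disjoint $D$-cycles such that some set of $O(|\Pscr|+1)$ vertices meets all two-sided $D$-cycles.
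\end{proposition}
\begin{proof}
Lemma~\ref{lem:surface}, applied to $G_0$, gives a packing $\Pscr_1$ and shows that a set of size $O(|\Pscr_1|)$ satisfies (i).

Compute a tree decomposition of $N$ of width $O(1)$~\cite{Bod96}. Apply Lemma~\ref{lem:greedy} to the paths in $N$ that join the ends of a demand edge of $G$. Adding these demand edges to the disjoint paths gives a packing $\Pscr_2$ of $D$-cycles, and a set of size $O(|\Pscr_2|)$ satisfies (ii).

By Lemmas~\ref{lem:onesided} and~\ref{lem:greedy}, a set of size $O(1)$ satisfies (iii). Apply the Vortex Lemma to the union of the three sets, and let $\Pscr$ be the larger of $\Pscr_1$ and $\Pscr_2$.
\end{proof}

Note that the algorithm computes only the two packings; the vertex sets are needed only in the analysis.

Now let $G$ be $H$-minor-free, with a rooted tree decomposition as in Theorem~\ref{thm:rs}. Apply Lemma~\ref{lem:greedy} to the family of $D$-cycles. For each of the resulting pairs $(s_i,U_i)$ we build a nearly embedded instance.

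\begin{definition}\label{def:reduced}
Let $Z_i:=(\beta(s_i)\cap U_i)\setminus A_{s_i}$. The \emph{reduced instance} $(G_i,D_i)$ has vertex set $\beta(s_i)\setminus A_{s_i}$. It contains the supply and demand edges of $G[Z_i]$ and the following \emph{virtual edges}. Let $r$ be a child of $s_i$ and $u,v\in\alpha(r)\cap Z_i$, possibly equal. Consider the $u$-$v$-walks in $G$ that have at least one inner vertex and whose inner vertices all lie in $U_i\cap U(r)$. If one of them traverses no demand edge, add a supply edge $uv$. If one of them has exactly one traversal of a demand edge, add a demand edge $uv$.
\end{definition}

The virtual edges can be found by graph search. Up to loops and parallel edges, $G_i$ is a spanning subgraph of the torso at $s_i$ minus $A_{s_i}$. So it is $h$-nearly embedded in the same surface.

\begin{lemma}\label{lem:reduced}
The reduced instances have the following properties.
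\begin{enumerate}
\item[(a)] From $m$ disjoint $D_i$-cycles in $G_i$ we can compute $\Omega(m)$ disjoint $D$-cycles in $G[U_i]$ in polynomial time.
\item[(b)] For every $D$-cycle $C$ in $G[U_i\setminus A_{s_i}]$ there is a $D_i$-cycle in $G_i$ whose vertices all lie on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:sparse}, choose $\Omega(m)$ of the cycles such that no two are adjacent in the torso. Then no two of them meet the same set $\alpha(r)$. Replacing virtual edges by the corresponding walks therefore gives disjoint $D$-walks in $G[U_i]$.

(b) The set $U_i\setminus A_{s_i}$ is the disjoint union of $Z_i$ and the sets $U_i\cap U(r)$ for the children $r$ of $s_i$. There are no edges between the latter sets, and by Lemma~\ref{lem:greedy}(a) none of them contains $C$. So $C$ meets $Z_i$. Replace each segment of $C$ between consecutive visits to $Z_i$ that is not a single edge by the corresponding virtual edge.
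\end{proof}

\begin{algorithm}
\caption{Disjoint Paths in Minor-Free Instances}\label{alg:main}
\textbf{Input:} An $H$-minor-free graph $G$ and $D\subseteq E(G)$.\\
\textbf{Output:} A set $\Pscr$ of disjoint $D$-cycles.
\begin{algorithmic}[1]
\State Compute a tree decomposition as in Theorem~\ref{thm:rs}.
\State Compute $(s_1,U_1),\dots,(s_k,U_k)$ by Lemma~\ref{lem:greedy}, applied to the $D$-cycles.
\For{$i=1,\dots,k$}
\State Compute a packing in the reduced instance $(G_i,D_i)$ by Proposition~\ref{prop:near}.
\State Turn it into a packing $\Pscr_i$ in $G[U_i]$ by Lemma~\ref{lem:reduced}(a).
\State If $\Pscr_i$ is empty, add an arbitrary $D$-cycle of $G[U_i]$ to it.
\EndFor
\State Output $\Pscr:=\Pscr_1\cup\dots\cup\Pscr_k$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Algorithm~\ref{alg:main} runs in polynomial time. Its output is a packing because the sets $U_i$ are disjoint. Since $|\Pscr_i|\ge1$, Proposition~\ref{prop:near} gives a set $X_i$ of size $O(|\Pscr_i|)$ that meets all two-sided $D_i$-cycles of $G_i$. The set
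\begin{equation}\label{eq:X}
X:=\bigcup_{i=1}^k\bigl(\alpha(s_i)\cup A_{s_i}\cup X_i\bigr)
\end{equation}
has size $O(|\Pscr|)$. By Lemma~\ref{lem:greedy}(b), every $D$-cycle of $G-X$ lies in some $G[U_i]$. By Lemma~\ref{lem:reduced}(b), disjoint $D$-cycles in $G[U_i\setminus X]$ give equally many disjoint $D_i$-cycles in $G_i-X_i$. These are one-sided, so there are only $O(1)$ of them by Lemma~\ref{lem:onesided}. Hence
\[
\nu(G,D)\le|X|+O(k)=O(|\Pscr|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Clearly (a) implies (b).

For (b)$\Rightarrow$(c) we recall the grid example. Take the grid with rows $1,\dots,k+1$ and columns $0,\dots,k$ as supply edges. For $i=1,\dots,k$ add a demand edge between $a_i:=(i,0)$ and $b_i:=(k+1,i)$. The terminals appear on the outer face in the order $a_1,\dots,a_k,b_1,\dots,b_k$. So any two paths for different demands meet, and all demand edges can be drawn through one crosscap. Route demand $i$ along row $i$ and then along column $i$. Every vertex is used at most twice, so the LP value is at least $k/2$, while $\nu=1$.

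For (c)$\Rightarrow$(a), let $H\notin\Gscr$ be projective-planar. We may assume that $H$ is not planar; otherwise add a disjoint copy of $K_5$. Since $H$ embeds in every non-orientable surface, Theorem~\ref{thm:rs} gives a decomposition in which all surfaces are orientable. We run the previous proof with this decomposition. By Lemma~\ref{lem:onesided} no $G_i$ has a one-sided cycle, so the set $X$ in~\eqref{eq:X} meets all $D$-cycles. Thus $\tau(G,D)\le|X|=O(|\Pscr|)=O(\nu(G,D))$.
\end{proof}

\section{Proof of the Surface Lemma}\label{sec:surface}

For orientable surfaces, Lemma~\ref{lem:surface} is Lemma~\ref{lem:orientable}. So let $G$ be embedded in a non-orientable surface $\Sigma$ of Euler genus $g\le h$. Let $\tilde\Sigma$ be its orientable double cover, which has Euler genus $2g-2$, and let $\iota$ be the involution that swaps the two sheets. A closed curve in $\Sigma$ lifts to a closed curve if and only if it is two-sided.

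Apply Lemma~\ref{lem:orientable} to the preimage $(\tilde G,\tilde D)$ of $(G,D)$. We get $m$ disjoint $\tilde D$-cycles, and some set of $O(m)$ vertices meets all $\tilde D$-cycles. Every two-sided $D$-walk lifts to a $\tilde D$-walk, so the projection of this set meets all two-sided $D$-walks. It remains to find $\Omega(m)$ disjoint $D$-cycles in $G$.

The $m$ cycles project to two-sided $D$-walks that together visit each vertex at most twice. Thicken the vertices of $G$ to discs and the edges to bands, and draw the walks as closed curves. Inside a band the curves run parallel. A disc contains at most two arcs, and these cross at most once. To \emph{smooth} a crossing means to reconnect the four ends of the two arcs in one of the two non-crossing ways.

We apply the following operations as long as possible.
\begin{enumerate}
\item If a curve crosses itself, smooth this crossing in the way that keeps it a single curve. The curve still traverses each edge equally often, so it still follows a two-sided $D$-walk.
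\item Suppose that two curves $\gamma,\gamma'$ cross at two points $p\ne q$. These split $\gamma$ into arcs $\gamma_1,\gamma_2$ and $\gamma'$ into arcs $\gamma_1',\gamma_2'$, where $\gamma_1$ and $\gamma_2'$ contain the demand edges. If $\gamma_1\cup\gamma_1'$ is two-sided, smooth at $p$ and $q$ to obtain $\gamma_1\cup\gamma_1'$ and $\gamma_2\cup\gamma_2'$. Both follow two-sided $D$-walks.
\end{enumerate}
Each operation removes a crossing, so we stop after at most $|V(G)|$ steps. We then have $m$ simple two-sided curves. Since the curves are two-sided, the condition in the second operation does not depend on which arcs of $\gamma$ and $\gamma'$ we combine. Two crossings between a lift of $\gamma$ and a lift of $\gamma'$ would thus make this operation applicable. So any two such lifts cross at most once.

Choose a lift $\tilde\gamma$ of each curve $\gamma$ and compute its class in $H_1(\tilde\Sigma;\mathbb{Z}_2)$. At least $m/4^{g}$ curves get the same class. Let $\gamma\ne\gamma'$ be two of them. For the intersection numbers modulo $2$ we have
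\[
[\tilde\gamma]\cdot[\tilde\gamma']=[\tilde\gamma']\cdot[\tilde\gamma']=0
\qquad\text{and}\qquad
[\tilde\gamma]\cdot[\iota\tilde\gamma']=[\tilde\gamma']\cdot[\iota\tilde\gamma']=0 .
\]
The first holds because $\tilde\Sigma$ is orientable. The second holds because the two lifts of the simple two-sided curve $\gamma'$ are disjoint. As there is at most one crossing in each case, $\tilde\gamma$ crosses neither lift of $\gamma'$. Hence $\gamma$ and $\gamma'$ are disjoint.

We now have $\Omega(m)$ disjoint simple closed curves, but two of them may still use the same disc. Whenever this happens, join them by an edge inside that disc. The curves and these edges form a graph embedded in $\Sigma$. By Lemma~\ref{lem:sparse} we find $\Omega(m)$ curves no two of which share a disc. They follow disjoint $D$-walks, which contain the required $D$-cycles.\qed

\section{Proof of the Vortex Lemma}\label{sec:vortex}

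We begin with two consequences of Euler's formula. In both, $G$ is $h$-nearly embedded and $K_1,\dots,K_m$ are disjoint connected subgraphs of $G_0+R$, which we call \emph{cores}.

\begin{lemma}\label{lem:tripod}
Let $L_1,\dots,L_b$ be disjoint connected subgraphs of $G_0+R$ that avoid the cores. If each of them contains a society vertex and is adjacent to at least two cores, then $b\le 2m+4h$.
\end{lemma}
\begin{proof}
Put a new vertex into each disc $\Delta_j$ and join it to the society vertices of $W_j$. Contract the cores and the $L_i$. We obtain a simple bipartite graph in $\Sigma$ with at most $m+h+b$ vertices in which every $L_i$ has degree at least $3$. Euler's formula gives $3b\le2(m+h+b)+2h$.
\end{proof}

\begin{lemma}\label{lem:rim}
At most $2m+4h$ rim edges join two different cores.
\end{lemma}
\begin{proof}
Suppose there are $e\ge1$ such edges. Consider the embedded graph formed by them and a spanning tree of each core, and let $f$ be its number of faces. At most $h$ faces contain the interior of some $\Delta_j$, and each of the $e$ edges has such a face on one side. A forest does not separate $\Sigma$, so every other face has a boundary walk that uses one of the $e$ edges. This walk must return to the core where it started, so it uses at least two sides of these edges. Hence $f\le h+e/2$. The claim follows from Euler's inequality $m-e+f\ge2-h$.
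\end{proof}

Now let $X$ satisfy (i)--(iii) of Lemma~\ref{lem:vortex}, and set $n:=|X|+1$.

\subsection{Marking pieces}

We call the components of $F-X$ \emph{pieces}. A \emph{tie} is a supply edge of $G_0$ between two different pieces. A piece is
\begin{itemize}
\item \emph{inner} if it contains the parent in $F$ of a vertex of $X$;
\item \emph{tied} if it is incident to a tie;
\item \emph{grounded} if it contains a society vertex;
\item \emph{twisted} if the supply edges of $G_0$ with both ends in it contain a one-sided cycle.
\end{itemize}
There are at most $|X|$ inner pieces and at most $h$ twisted pieces.

Since $F$ is a depth-first search forest, one end of a tie is an ancestor of the other. The tree path between the ends meets $X$. So the piece of the upper end is inner, and the root of the other piece has its parent in $X$. Therefore every tied piece that is not inner is adjacent both to a vertex of $X$ and to an inner piece.

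Use the inner pieces and the vertices of $X\cap V(G_0)$ as cores. By Lemma~\ref{lem:tripod}, only $O(n)$ pieces are tied and grounded. Next consider pairs $(L,A)$ of non-inner pieces that are joined by a demand edge of $G_0$, where $L$ is tied but not grounded and $A$ is grounded. Choose a maximal family of such pairs in which no piece occurs twice. By Lemma~\ref{lem:tripod} it has $O(n)$ members.

We \emph{mark} all inner pieces, all twisted pieces, all tied grounded pieces and both pieces of each chosen pair. The set $\Mscr$ of marked pieces has size $O(n)$. By construction:
\begin{itemize}
\item[$(*)$] If a tied piece $L$ is not marked, then it is not grounded, and every grounded piece joined to $L$ by a demand edge of $G_0$ is marked.
\end{itemize}

\subsection{Cutting the vortices}

Let $\Gamma$ be the graph whose vertices are the pieces that are marked or grounded. Its edges are the rim edges and the demand edges of $G_0$ that join two different such pieces. Connected subgraphs of $\Gamma$ correspond to connected subgraphs of $G_0+R$, so Lemmas~\ref{lem:tripod} and~\ref{lem:rim} apply to them. We select two sets $S_1,S_2$ of rim edges.

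If an unmarked vertex of $\Gamma$ is joined to a marked piece by a demand edge, assign it to one such piece. The \emph{star} of $P\in\Mscr$ consists of $P$ and the pieces assigned to it. Consider the components of $\Gamma$ minus all stars. They consist of grounded pieces. By Lemma~\ref{lem:tripod}, with the stars as cores, only $O(n)$ of them are adjacent to two or more stars; call these \emph{shared}. The \emph{region} of $P$ consists of the star of $P$ and all components that are adjacent to this star and to no other. Let $S_1$ be the set of rim edges that join two different sets among the regions and the shared components. By Lemma~\ref{lem:rim} we have $|S_1|=O(n)$. Every rim edge of $\Gamma$ that leaves a region is in $S_1$.

A \emph{link} is a demand edge of $\Gamma$ between two different stars with at least one unmarked end. Its \emph{trace} is the set of its one or two unmarked ends. A trace is connected, contains a society vertex and is adjacent to two different marked pieces. Choose a maximal family of pairwise disjoint traces. By Lemma~\ref{lem:tripod} it has $O(n)$ members. Let $\Mscr'$ be the set of pieces in these traces. Then $\Mscr'\cap\Mscr=\emptyset$, and every link has an end in $\Mscr'$.

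Partition the components of $\Gamma$ that meet $\Mscr\cup\Mscr'$ into connected parts, each containing exactly one piece of $\Mscr\cup\Mscr'$. Let $S_2$ be the set of rim edges between different parts. By Lemma~\ref{lem:rim} we have $|S_2|=O(n)$.

Let $X'$ be the union of $X$ and the sets $B_v$ for all society vertices $v$ that lie in $X$ or are an end of an edge of $S_1\cup S_2$. Then $|X'|=O(n)$. We will show that $X'$ meets all two-sided $D$-cycles.

Consider the graph on all pieces whose edges are the rim edges outside $S_1\cup S_2$ with no end in $X$. We call its components \emph{zones}. We record three facts:
\begin{itemize}
\item A piece that is not grounded forms a zone by itself.
\item The zone of a marked piece is contained in its region.
\item Each zone contains at most one piece of $\Mscr\cup\Mscr'$.
\end{itemize}
Together with $(*)$, the first and third fact imply that \emph{each zone contains at most one piece that is tied or twisted}.

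We also assign a zone to each vertex $u$ of $G-X'$. If $u\in V(G_0)$, take the zone of its piece. If $u$ lies in a vortex, then $I(u)$ contains no vertex of $X$ and no edge of $S_1\cup S_2$. So $I(u)$ lies in a single zone, and we take this one. The two rules agree on society vertices. Both ends of a vortex edge of $G-X'$ get the same zone. Hence the zone is constant along every walk in $G-X'$ that uses only supply edges and no tie.

\begin{claim}\label{claim:demand}
Let $P\ne P'$ be tied pieces. If a demand edge of $G-X'$ has one end in the zone of $P$ and the other in the zone of $P'$, then it is an edge of $G_0$ between $P$ and $P'$.
\end{claim}
\begin{proof}
The two zones are different, so the edge belongs to $G_0$. Let it join the piece $A$ in the zone of $P$ to the piece $A'$ in the zone of $P'$.

Suppose first that one of $P,P'$ is not marked, say $P$. By $(*)$ it is not grounded, so $A=P$. If $A'\ne P'$, then both $A'$ and $P'$ are grounded, since they share a zone. Then $P'$ is marked because it is tied, and $A'$ is marked by $(*)$. This is impossible in one zone.

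Now let both be marked. Then $A$ lies in the region of $P$ and $A'$ in the region of $P'$. Edges of $\Gamma$ can leave a region only from its star, so $A$ and $A'$ lie in the two stars. If $A\ne P$ or $A'\ne P'$, the edge is a link, and $A$ or $A'$ is in $\Mscr'$. This is impossible, as both zones already contain a piece of $\Mscr$.
\end{proof}

\subsection{Rerouting into the surface}

\begin{claim}\label{claim:reroute}
Let $P$ be a tied or twisted piece. Let $Q$ be a walk in $G-X'$ with both ends in $P$ that uses only supply edges and no tie. Then $G_0-X$ contains a walk of supply edges with the same ends and the same twist as $Q$.
\end{claim}
\begin{proof}
The walk $Q$ stays in the zone of $P$. Keep those edges of $Q$ that belong to $G_0$ and have both ends in $P$, and consider a maximal subwalk $Q'$ without such edges. Its ends lie in $P$. It consists of vortex edges and of edges of $G_0$ inside other pieces of the zone. These pieces are not twisted, so we can replace each edge of the second kind by the path in its piece without changing the twist. This turns $Q'$ into a walk in $N-X$. By (iii), this walk has the same twist as the path in $P$ between its ends. Replace $Q'$ by that path.
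\end{proof}

Let $C$ be a $D$-cycle in $G-X'$, with demand edge $ab$ and supply path $Q$ from $a$ to $b$. Deleting the ties splits $Q$ into subpaths $Q_0,\dots,Q_\ell$. Each of their edges is a vortex edge or lies inside a piece. So the ends of each $Q_i$ are in the same component of $N-X$, and (ii) implies $\ell\ge1$.

Each $Q_i$ stays in one zone and has an end in a tied piece. This piece $P_i$ is the only tied piece of the zone. In particular, both ends of $Q_i$ lie in $P_i$ if $0<i<\ell$.

In $N-X$ the vertex $a$ is connected to $P_0$, and $b$ is connected to $P_\ell$. Hence $P_0\ne P_\ell$ by (ii). By Claim~\ref{claim:demand}, the edge $ab$ belongs to $G_0$, with $a\in P_0$ and $b\in P_\ell$. So every $Q_i$ has both ends in $P_i$, and we can replace it as in Claim~\ref{claim:reroute}. Together with the ties and the edge $ab$, this gives a $D$-walk in $G_0-X$ with the same twist as $C$. By (i), the cycle $C$ is one-sided. This proves the Vortex Lemma.\qed

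\section{The odd cycle version}\label{sec:odd}

To prove Theorem~\ref{thm:odd} we allow each edge to be declared odd or even, and call a walk \emph{odd} if it has an odd number of traversals of odd edges. In the input graph all edges are odd. We replace $D$-cycles by odd cycles and $D$-walks by odd closed walks; every odd closed walk contains an odd cycle. The proofs change as follows.

\paragraph{Orientable surfaces.}
In Lemma~\ref{lem:orientable}, first subdivide edges so that the graph is simple and parity is the parity of the length. Apply Theorem~\ref{thm:lee} to the whole graph with weights $2y$. Suppose that an odd cycle $C$ avoids $X$, and fix a vertex $r$ on it. For each vertex $v$ of $C$ there is an $r$-$v$-path $P_v$ of $y$-weight less than $\frac12$. For some edge $uv$ of $C$, the closed walk formed by $P_u$, $uv$ and $P_v$ is odd. It contains an odd cycle of $y$-weight less than $1$, a contradiction.

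\paragraph{The Surface Lemma.}
In the second operation, the two arcs of $\gamma'$ have different parities. Name them so that $\gamma_1\cup\gamma_1'$ is odd. Then $\gamma_2\cup\gamma_2'$ is odd as well. The rest of the proof is unchanged.

\paragraph{The Vortex Lemma.}
We regard all edges as supply edges. Condition (i) now says that $G_0-X$ has no two-sided odd closed walk, and (ii) says that $N-X$ has no odd cycle. In Proposition~\ref{prop:near} we obtain (ii) by applying Lemma~\ref{lem:greedy} to the odd cycles of $N$. We construct $X'$ as before.

By (i), all closed walks of $G_0$ inside a piece that is not twisted are even. By (ii), all closed walks of $N-X$ are even. So the replacements in Claim~\ref{claim:reroute} preserve parity as well as twist.

Let $C$ be an odd cycle in $G-X'$. If $C$ contains a tie, then deleting the ties splits it into paths, each with both ends in the unique tied piece of its zone. If $C$ contains no tie, then it meets a twisted piece. Otherwise, replacing its edges in $G_0$ by tree paths would give an odd closed walk in $N-X$. We then view $C$ as a walk with both ends in that piece. In both cases Claim~\ref{claim:reroute} gives an odd closed walk in $G_0-X$ with the same twist as $C$. By (i), the cycle $C$ is one-sided.

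\paragraph{The reduced instances.}
In Definition~\ref{def:reduced} we add one virtual edge $uv$ for each parity attained by the walks considered there. Lemma~\ref{lem:reduced} and the analysis of Algorithm~\ref{alg:main} are unchanged. This proves Theorem~\ref{thm:odd}.\qed

\begin{thebibliography}{99}\small

\bibitem{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{CNPS25} C.~Chekuri, G.~Naves, J.~Poremba and F.~B. Shepherd. Uncrossed multiflows and applications to disjoint paths. arXiv:2511.00254, 2025.

\bibitem{CNS13} C.~Chekuri, G.~Naves and F.~B. Shepherd. Maximum edge-disjoint paths in $k$-sums of graphs. In \emph{Proc. ICALP}, 2013.

\bibitem{CKN17} J.~Chuzhoy, D.~H.~K. Kim and R.~Nimavat. New hardness results for routing on disjoint paths. In \emph{Proc. STOC}, 2017.

\bibitem{CFHJW20} M.~Conforti, S.~Fiorini, T.~Huynh, G.~Joret and S.~Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. In \emph{Proc. SODA}, 2020.

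\bibitem{DHK05} E.~D. Demaine, M.~Hajiaghayi and K.~Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. In \emph{Proc. FOCS}, 2005.

\bibitem{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.

\bibitem{FHRV07} S.~Fiorini, N.~Hardy, B.~Reed and A.~Vetta. Approximate min-max relations for odd cycles in planar graphs. \emph{Math. Program.} 110, 2007.

\bibitem{GKS22} N.~Garg, N.~Kumar and A.~Seb\H{o}. Integer plane multiflow maximisation: one-quarter-approximation and gaps. \emph{Math. Program.} 195, 2022.

\bibitem{GVY97} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18, 1997.

\bibitem{GKR13} M.~Grohe, K.~Kawarabayashi and B.~Reed. A simple algorithm for the graph minor decomposition: logic meets structural graph theory. In \emph{Proc. SODA}, 2013.

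\bibitem{HMMSV21} C.-C. Huang, M.~Mari, C.~Mathieu, K.~Schewior and J.~Vygen. An approximation algorithm for fully planar edge-disjoint paths. \emph{SIAM J. Discrete Math.} 35, 2021.

\bibitem{HMMV21} C.-C. Huang, M.~Mari, C.~Mathieu and J.~Vygen. Approximating maximum integral multiflows on bounded genus graphs. In \emph{Proc. ICALP}, 2021.

\bibitem{JW13} G.~Joret and D.~R. Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B} 103, 2013.

\bibitem{KN07} K.~Kawarabayashi and A.~Nakamoto. The Erd\H{o}s--P\'osa property for vertex- and edge-disjoint odd cycles in graphs on orientable surfaces. \emph{Discrete Math.} 307, 2007.

\bibitem{KPR93} P.~Klein, S.~A. Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993.

\bibitem{Lee17} J.~R. Lee. Separators in region intersection graphs. In \emph{Proc. ITCS}, 2017.

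\bibitem{Mad67} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.

\bibitem{Ree99} B.~Reed. Mangoes and blueberries. \emph{Combinatorica} 19, 1999.

\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{RS03} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.

\bibitem{STV23} N.~Schlomberg, H.~Thiele and J.~Vygen. Packing cycles in planar and bounded-genus graphs. In \emph{Proc. SODA}, 2023. Full version: arXiv:2207.00450.

\end{thebibliography}

\end{document}
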